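# A short proof of the Balog–Shakan theorem on sums of dilates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balog and Shakan proved that $|pA+qA|\ge (p+q)|A|-(pq)^{(p+q-3)(p+q)+1}$ for coprime integers $1\le p<q$ and every finite $A\subset\mathbb Z$. We give a short, self-contained proof. It consists of one lemma, proved by an extremal choice and applied twice. The proof also shows that the base $pq$ in the constant can be replaced by $e$.

## 1. Introduction

We write $pA=\{pa:a\in A\}$ for a dilate and $U+V=\{u+v:u\in U,\ v\in V\}$ for a sumset.

**Theorem.** *Let $1\le p<q$ be coprime integers, and put $E=(p+q-3)(p+q)+1$. Every finite set $A\subset\mathbb Z$ satisfies*
$$|pA+qA|\ \ge\ (p+q)|A|-\min(pq,e)^{E}.$$

With $(pq)^E$ as the last term, this is Theorem 1.1 of Balog and Shakan [1]. Intervals show that the coefficient $p+q$ is best possible.

**Previous work.** Bukh [2] proved the bound with error $o(|A|)$, for any number of dilates. Before [1], a constant error was known only for special pairs $(p,q)$; see [2, 3, 4, 6, 7, 9]. Shakan [11] extended the constant error to any number of dilates, and he notes that for two dilates his proof is nearly identical to that of [1].

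Conlon and Lim [5] and Yan [12, 13] proved generalisations to $\mathbb Z^d$. The error in [5] is $O(|A|^{1-\sigma})$. The paper [12] quotes [11] for $d=1$, while [13] uses Freiman's theorem and leaves the constant unspecified. To our knowledge, the simplest previous proof is therefore the original one.

That proof starts from the bound $3|A|-2$. It establishes two dichotomy lemmas, one for the classes of $A$ modulo $p$ and modulo $q$, and one for the classes modulo $pq$. It then raises the coefficient of $|A|$ from $3$ to $p+q$ in steps of $1/(p+q)$, by an induction whose step has four cases.

**What is new.** The theorem is easy for sets that meet every residue class modulo $p$ and modulo $q$. We reduce directly to this kind of situation, without increasing the ratio $|pA+qA|/|A|$ and losing only a bounded factor in size. A bounded loss in size is exactly what a constant error term allows.

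The reduction uses nested pairs $X\subseteq Y$ and the ratio $|pX+qY|/|X|$. Shrinking $X$ to one residue class costs nothing, by averaging. Whenever we shrink $Y$, the ratio drops by at least a constant times the drop in $\log|Y|$, so $Y$ must stay large. This removes the preliminary bound, the induction on the coefficient, the separate treatment of small and large classes, and the decomposition modulo $pq$ with its lemma.

The smaller base is a by-product, and we do not claim that our constant is the best available. For $p=1$, Balog and Shakan remark that their method gives $q2^{(q-2)(q+1)}$.

**What is borrowed.** Inequality (3) below comes from [1]. So does the idea that a missing residue modulo $q^2$ produces new sums [1, Lemma 3.1]; compare also [3]. Tracking a sumset ratio while one summand shrinks is familiar from Petridis [10], and induction on size and diameter appears in Krachun and Petrov [8]. We prove everything that we use.

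## 2. Pairs and full sets

In Sections 2 and 3, $p$ and $q$ are coprime positive integers, and **either may be the larger**.

The *classes* of a set modulo $m$ are its nonempty intersections with the residue classes modulo $m$. A set is *$m$-full* if it has $m$ classes. A *pair* $(X,Y)$ consists of finite sets $\varnothing\ne X\subseteq Y\subset\mathbb Z$. Its *ratio* is
$$\rho(X,Y)=\frac{|pX+qY|}{|X|}.$$
The ratio does not change when $X$ and $Y$ are translated or dilated together.

Let $X_i$ be the classes of $X$ modulo $q$, and let $Y_j$ be the classes of $Y$ modulo $p$. The number $px+qy$ determines $x$ modulo $q$ and $y$ modulo $p$, so
$$|pX+qY|=\sum_i|pX_i+qY|=\sum_j|pX+qY_j|=\sum_{i,j}|pX_i+qY_j|.\tag{1}$$
Each term of the first sum is at least $|Y|$. Hence
$$\rho(X,Y)\ge |Y|/|X|\ge1,\qquad\text{and}\qquad \rho(X,Y)\ge q\ \text{ if $X$ is $q$-full}.\tag{2}$$

Nonempty finite sets $U,V\subset\mathbb Z$ satisfy $|U+V|\ge|U|+|V|-1$, because $U+\min V$ and $\max U+V$ have exactly one common element. Apply this to the last sum in (1). If $X$ is $q$-full and $Y$ is $p$-full, we get
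$$|pX+qY|\ \ge\ p|X|+q|Y|-pq\ \ge\ (p+q)|X|-pq.\tag{3}$$

## 3. The reduction

**Lemma.** *Let $A\subset\mathbb Z$ be finite, and let $\kappa$ be a real number with $|pA+qA|\le\kappa|A|$ and $|A|>e^{(q-1)(\kappa-1)}$. Then there is a pair $(X,Y)$ such that $X$ is $q$-full, $Y$ is $p$-full if $A$ is, and*
$$\rho(X,Y)\le\kappa,\qquad |A|\le q\,e^{(q-1)(\kappa-q)}\,|X|.$$

*Proof.* If $q=1$, take $(A,A)$. Now let $q\ge2$. Call a pair $(X,Y)$ *good* when $Y$ is $p$-full if $A$ is, and its ratio $\rho$ satisfies
$$\rho\le\kappa,\qquad |A|\le|Y|\,e^{(q-1)(\kappa-\rho)}.\tag{4}$$
The pair $(A,A)$ is good. Choose a good pair $(X,Y)$ for which the positive integer $|X|+\operatorname{diam}X$ is least, where $\operatorname{diam}X=\max X-\min X$. Let $\rho$ be its ratio. By (2) and (4),
$$|A|\le g(\rho)\,|X|,\qquad\text{where } g(t)=t\,e^{(q-1)(\kappa-t)}.\tag{5}$$
The function $g$ decreases on $[1,\infty)$, and $|A|>g(1)$. Hence $|X|\ge2$.

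**Step 1: normalising the pair.** By (1), $\rho$ is a weighted average of the ratios $\rho(X_i,Y)$. So some pair $(X_i,Y)$ has ratio at most $\rho$ and is good. By minimality, $X=X_i$. Translating both sets, we may assume that $X\subset q\mathbb Z$.

We may also assume that every class of $Y$ modulo $p$ contains a multiple of $q$. Indeed, a class that contains none is disjoint from $X$. Since $\gcd(p,q)=1$, we can shift it by a multiple of $p$ so that it contains one. This preserves the inclusion $X\subseteq Y$, the size of $Y$, and the residues of $Y$ modulo $p$. By (1), it also preserves the ratio.

Consequently, for each positive divisor $d$ of $q$, the pair
$$\Pi_d=\bigl(X/d,\ (Y\cap d\mathbb Z)/d\bigr)$$
has ratio $\rho_d\le\rho$, and its second set is $p$-full if $A$ is. Here we use that $d$ is invertible modulo $p$. We show that $\Pi_q$ is the required pair.

**Step 2: $X/q$ is $q$-full.** Let $R=pX+q^2\mathbb Z$. The integers $y$ with $R+qy=R$ form a group containing $q$. Write this group as $h\mathbb Z$, where $h$ is a positive divisor of $q$. Put $Y'=Y\cap h\mathbb Z$, so that $X\subseteq Y'$ and $pX+qY'\subseteq R$. We claim that
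$$|pX+qY|\ \ge\ |pX+qY'|+\frac{|Y|-|Y'|}{q-1}.\tag{6}$$

This is trivial if $Y'=Y$. Otherwise, since $Y\setminus Y'$ contains no multiple of $q$, it has a class $W$ modulo $q$ with $|W|\ge(|Y|-|Y'|)/(q-1)$. Fix $w\in W$. The sets $R+qw$ and $R$ are different, and they consist of equally many residue classes modulo $q^2$. So $R+qw\not\subseteq R$, which means that $px+qw\notin R$ for some $x\in X$. The elements of $px+qW$ are all congruent modulo $q^2$, so all $|W|$ of them lie outside $R$. This proves (6).

Dividing (6) by $|X|$ and using $|X|\le|Y'|$, we obtain
$$(q-1)(\rho-\rho_h)\ \ge\ \frac{|Y|-|Y'|}{|X|}\ \ge\ \frac{|Y|}{|Y'|}-1\ \ge\ \log\frac{|Y|}{|Y'|}.$$
Thus $|Y'|e^{(q-1)(\kappa-\rho_h)}\ge|Y|e^{(q-1)(\kappa-\rho)}\ge|A|$, and $\Pi_h$ is good. Since $\operatorname{diam}X>0$, minimality forces $h=1$.

So $R+q=R$. As $R$ is a nonempty subset of $q\mathbb Z$, this gives $R=q\mathbb Z$. Dividing by $q$ yields $p(X/q)+q\mathbb Z=\mathbb Z$, so $X/q$ is $q$-full.

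Finally, (2) gives $q\le\rho_q\le\rho\le\kappa$. By (5), $|A|\le g(q)|X|$, so $\Pi_q$ has all the required properties. $\square$

## 4. Proof of the theorem

We may assume that $|A|\ge2$. If $q=2$, then $p=1$ and the claim is $|A+2A|\ge3|A|-2$. Translate $A$ so that it contains $0$, and divide by the greatest common divisor of its elements. Then $A$ is $2$-full, and (3) with $X=Y=A$ gives the claim.

Now let $q\ge3$, so that $\min(pq,e)=e$. Put
$$k=p+q,\qquad \kappa=\frac{|pA+qA|}{|A|}\ge 1,\qquad \delta=k-\kappa.$$
We must show that $\delta|A|\le e^E$, so we may assume that $\delta>0$. Note that $E=(k-1)(k-2)-1$.

If $|A|\le e^{(k-2)(\kappa-1)}$, then the inequality $\delta\le e^{\delta-1}$ gives
$$\delta|A|\le e^{\delta-1}\,e^{(k-2)(k-1-\delta)}\le e^E.$$

Otherwise $|A|>e^{(p-1)(\kappa-1)}e^{(q-1)(\kappa-1)}$. Apply the Lemma with $p$ and $q$ interchanged, and let $B$ be the first set of the resulting pair. Then $B$ is $p$-full, and $|pB+qB|\le\kappa|B|$ because the second set contains $B$. Moreover,
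$$|A|\le p\,e^{(p-1)(\kappa-p)}|B|\le e^{(p-1)(\kappa-1)}|B|,$$
since $p\le e^{(p-1)^2}$. In particular $|B|>e^{(q-1)(\kappa-1)}$.

So the Lemma applies to $B$, now with $p$ and $q$ in their original roles. It gives a pair $(X,Y)$ in which $X$ is $q$-full, $Y$ is $p$-full, and
$$|pX+qY|\le\kappa|X|,\qquad |B|\le q\,e^{(q-1)(\kappa-q)}|X|.$$
Comparing the first inequality with (3) gives $\delta|X|\le pq$. Since $\kappa<p+q$, we conclude that
$$\delta|A|\ \le\ pq\cdot\frac{|A|}{|B|}\cdot\frac{|B|}{|X|}\ \le\ pq\cdot pe^{(p-1)q}\cdot qe^{(q-1)p}\ =\ p^2q^2e^{2pq-p-q}\ \le\ e^{2pq-1}.$$
The last step uses $t^2e^{-t}\le4e^{-2}<e^{-1/2}$ for $t=p$ and $t=q$. Finally,
$$E-(2pq-1)=(p-1)(p-2)+q(q-3)\ge0,$$
so $\delta|A|\le e^E$. $\square$
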